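# Dimension and propagation cone of excitable waves in systems with several long delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** A second long delay can turn a single circulating spike into an expanding wave segment. This transition has been seen in a laser and in simulations, without a criterion for its occurrence. We derive such a criterion for the FitzHugh–Nagumo model with slow recovery and any number of delays. The spike pattern obeys a scalar recursion, and its dimension is fixed by an explicit cascade of algebraic thresholds on the feedback gains. For two delays we prove that the threshold is sharp, uniformly in the number of round trips. We also determine the cone filled by the segment in the slow-recovery limit. It opens discontinuously, after a latency that diverges as an inverse square root.

Whether a local stimulus invades an excitable medium depends on how strongly its elements are coupled. In discrete media, propagation fails below a finite coupling [1,2], and the threshold depends on the direction [3]. Pulses in FitzHugh–Nagumo (FHN) chains have been analysed by reduction to bistable fronts [4,5]. On the planar lattice, large seeds are known to spread in the scalar bistable equation when fronts advance in every direction [6]. That proof uses a comparison principle, which FHN systems lack.

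Long delays provide another realization of such media [7]. One feedback loop supports temporal localized states [8], and hierarchically long loops generate patterns in several pseudo-spatial dimensions [9,10]. Recent work on multiple delays has addressed loops of comparable length, which give one-dimensional patterns [11,12].

Marino and Giacomelli [13] studied an excitable laser with two hierarchically long delays. They found that one-dimensional structures give way to wave segments, confined to a cone, when the two gains become comparable. They interpreted this through their dynamical representation (DR) [14] and a formal advection–reaction–diffusion expansion. The transition point and the opening of the cone were not calculated.

In this Letter we obtain both for their model with slow recovery, and extend the transition to any number of delays. We show that it is a directional propagation failure in the sense of [1,3]. Each direction that opens lowers the threshold for the next one.

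The noise-free model of [13], with $d\ge2$ loops, is
$$
\dot x=x-x^3+w+\sum_{i=1}^d g_i\,x(t-T_i),\qquad \dot w=-\varepsilon(w-J+\alpha x). \tag{1}
$$
We label the loops by gain, $g_1\ge\dots\ge g_d>0$, and set $S_k=g_1+\dots+g_k$, $S_0=0$, $g=S_d$. The rest state is $x=-b$, where $b^3+(\alpha-1-g)b+J=0$, and we take $1<\sqrt3\,b<2$. With $y=x+b$ and $z=J+\alpha b-w$,
$$
\dot y=-h(y)-z+\sum_i g_i\,y(t-T_i),\qquad \dot z=\varepsilon(\alpha y-z), \tag{2}
$$
where $h(y)=y^3-3by^2+\mu y$ and $\mu=3b^2-1$. The cubic has knees $\theta_\pm=b\pm1/\sqrt3$, local maximum $I_c=h(\theta_-)$, and zeros $0<a_0<A_0$.

A *spike* is a passage of $y$ from $\theta_-$ up to $\theta_+$. The system is at rest for $t<0$ and is kicked to $y(0)=A_0$, $z(0)=0$. The kick counts as one spike.

Define
$$
\begin{aligned}
c(S)&=\sqrt{(1+S)/3}, & A(S)&=\tfrac12\Big(3b+\sqrt{4+4S-3b^2}\Big),\\
B(S)&=(b-c)^2(b+2c), & \Gamma(S)&=B(S)/A(S).
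\end{aligned} \tag{3}
$$
Here $A(S)$ is the largest root of $h(y)=Sy$, so $A(0)=A_0$. For $0\le S<\mu$, $B(S)$ is the maximum of $h(y)-Sy$ on $[0,\theta_-]$, attained at $y_*(S)=b-c(S)$. Thus $\Gamma$ is decreasing.

We assume throughout:

- **(H1)** $\alpha\ge1$ and $g(a_0+\theta_-)<2I_c$.
- **(H2)** $gM<-h(\theta_+)$, where $M=A(g+\alpha)$.
- **(H3)** For some $\Lambda\in(\theta_-,A_0)$, the function $H(y)=h'(y)(\Lambda-y)+\alpha y+h(y)-g\Lambda$ is positive on $(-\infty,\theta_-]\cup[\Lambda,A(g)]$.

These conditions hold for the values $J=-0.65$, $\alpha=1.5$, $g=0.2$ of [13], however $g$ is divided among the loops. Indeed $b\simeq0.7516$, (H1) reads $0.108<0.116$, and (H2) reads $0.527<0.712$. With $\Lambda=b+\frac12$ and $x=y-b$, one finds $H=-2x^3+1.5x^2+1.5x+0.05$. This is positive for $x\le-1/\sqrt3$ and for $0.5\le x\le1.3$, while $A(g)-b\simeq1.257$.

In the DR one writes $t=\tau+n\cdot T$ with $n\in\mathbb N^d$, $\mathbb N=\{0,1,\dots\}$. This leads to the lattice
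$$
\dot y_n=-h(y_n)-z_n+I_n,\qquad \dot z_n=\varepsilon(\alpha y_n-z_n),\qquad I_n=\sum_i g_i\,y_{n-e_i}. \tag{4}
$$
Initially $y_0=A_0$ and all other variables vanish. We set $y_n=0$ for $\tau<0$ or $n\notin\mathbb N^d$. The cells $n-e_i$ are the *parents* of $n$. The cells $n-m$, with $0\ne m\in\mathbb N^d$, are its *ancestors* at distance $|m|=\sum_i m_i$. The lattice is exact for long delays.

**Proposition.** *Fix a small $\varepsilon>0$. Let $T_i=L\omega_i$, with $\omega_i>0$ rationally independent. For every $\bar t$, as $L\to\infty$,*
$$
\sup_{0\le t\le \bar tL}\Big|\,y(t)-\sum_n y_n(t-n\cdot T)\Big|\to0. \tag{5}
$$

The ratios $\omega_i/\omega_j$ can be arbitrarily large, so hierarchical delays are included.

To decide which cells spike, let $\Psi(I)$ be the smallest root of $h(y)=I$ for $I\ge0$. It is increasing, and it jumps from $\theta_-$ to above $A_0$ as $I$ passes $I_c$. Define
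$$
U_0=A_0,\qquad U_n=\Psi(\bar I_n)\ \ (n\neq0),\qquad \bar I_n=\sum_i g_iU_{n-e_i}, \tag{6}
$$
with $U=0$ outside $\mathbb N^d$, and let $E=\{n:U_n\ge A_0\}$. Finally, put
$$
D=\min\{\,0\le k<d:\ g_{k+1}\le\Gamma(S_k)\,\}, \tag{7}
$$
with $D=d$ if there is no such $k$.

**Theorem 1.** *(a) The set $E$ is closed under addition. Its linear span is exactly that of $e_1,\dots,e_D$.*

*(b) Let $Q=\{0\le n\le m\}$ be a finite box in which $\bar I_n\ne I_c$. For small $\varepsilon$, each cell of $Q\cap E$ spikes exactly once, with height $U_n+o(1)$. The other cells of $Q$ never spike.*

So $D$ is the dimension of the excited wave. At fixed $b$, the condition $\bar I_n\neq I_c$ holds for all $n$ and almost all gains, because for $n\neq0$ the input $\bar I_n$ increases strictly when the gains are scaled up.

For two loops, let $W(N)=\sup\{k:(N,k)\in E\}$. When the stronger loop is the longer one, $W(N)+1$ is the number of spikes in the $N$th burst.

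**Theorem 2.** *Let $d=2$ and $g_1>\Gamma(0)$. Then $E=\{(N,k):k\le W(N)\}$, and the cone slope $\rho=\lim W(N)/N$ exists.*

*(a) If $g_2\le\Gamma(g_1)$, then $W\equiv0$. Otherwise $\rho>0$.*

*(b) The slope is finite if $g_2A(g_2)<I_c$ and infinite if $g_2A(g_2)>I_c$.*

*(c) Let $\Delta=g_2A(g_1)-B(g_1)\downarrow0$ at fixed $b$ and $g_1$. Then $\liminf\rho>0$, while the first $N$ with $W(N)\ge1$ satisfies*
$$
N\sim\frac{\pi g_1}{\sqrt{3c(g_1)\Delta}} . \tag{8}
$$

In Theorem 1(b), the admissible $\varepsilon$ depends on the box. The next result holds on the whole lattice at a fixed $\varepsilon$.

**Theorem 3.** *Let $g_1>\Gamma(0)$.*

*(a) For small $\varepsilon$, every cell $Ne_1$ spikes exactly once. If $g_2<\Gamma(g_1)$, no other cell ever spikes.*

*(b) Fix $j\ge2$ and $\lambda>0$, and write $n'=\sum_{i\ne j}n_i$. Suppose that some $m\in E$ has $m_j>\lambda m'$. Then there are $\varepsilon_0$ and $C$ such that, for $\varepsilon<\varepsilon_0$ and every $N$, some cell with $n'\le N$ and $n_j\ge\lambda N-C$ spikes.*

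Part (b) applies to each $2\le j\le D$ with some $\lambda>0$. For two loops it applies to every $\lambda<\rho$. A single pulse therefore stays single forever if $g_2<\Gamma(g_1)$, and widens at least linearly if $g_2>\Gamma(g_1)$.

We now turn to the proofs. Put $\nu=I_c/\theta_-$. Then $h(y)\ge\nu y$ on $[0,\theta_-]$ and $h(y)\le\mu y$ for $y\le0$. The identity $h(\theta_-+u)=I_c-\sqrt3u^2+u^3$ gives $\mu>2\nu$ and $a_0>2\theta_-$. Hence (H1) gives $g<2\nu/3$, and
$$
g\,(1/\nu+1/\mu)<1,\qquad h'(A_0)>g. \tag{9}
$$
The second inequality follows from (H2) and convexity, since $-h(\theta_+)\le h'(A_0)(A_0-\theta_+)$.

We treat the recursion first.

*Proof of Theorem 1(a).* If $m\in E$, then $U_m\ge U_0$, and monotonicity gives $U_{m+n}\ge U_n$ for all $n$. Thus $E+E\subset E$.

Let $F_k$ be the face of $\mathbb N^d$ generated by $e_1,\dots,e_k$. On $F_D$, induction gives $U_n\le A(S_D)$. If $D<d$, we claim that $U_n\le y_*=y_*(S_D)$ off this face, again by induction. For $n\in F_D+e_j$ with $j>D$, Eq. (7) gives
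$$
\bar I_n\le S_Dy_*+g_jA(S_D)\le S_Dy_*+B(S_D)=h(y_*).
$$
Any other cell off the face has no parent on it, so $\bar I_n\le gy_*\le h(y_*)$. The claim follows, and $E\subset F_D$.

Conversely, we show that for $k\le D$ the set $E\cap F_k$ contains arbitrarily large $k$-dimensional cubes. This is trivial for $k=0$. Suppose it holds for some $k<D$.

In such a cube, a cell at distance at least $p$ from the lower faces has $U_n\ge u_p$. Here $u_0=A_0$, and $u_{p+1}$ is the largest root of $h(u)=S_ku_p$. Since $u_p\uparrow A(S_k)$ and $g_{k+1}>\Gamma(S_k)$, there are arbitrarily large cubes on which $g_{k+1}U_n\ge I$, for a fixed $I>B(S_k)$.

Translate such a cube by $e_{k+1}$. At distance at least $p$ from its lower faces we have $U_n\ge v_p$, where $v_0=0$ and $v_{p+1}=\Psi(S_kv_p+I)$. This nondecreasing sequence must pass $\theta_-$, since otherwise its limit would solve $h(v)-S_kv=I>B(S_k)$. So $E$ contains a point $m\in F_k+e_{k+1}$.

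Adding $0,m,\dots,pm$ to a sufficiently large cube of $E\cap F_k$ now produces a set containing a $(k+1)$-dimensional cube of side $p$. ∎

*Proof of Theorem 2.* Since $e_1\in E$, row $k$ of $E$ is a half-line $N\ge K(k)$, possibly empty. A cell $n\neq0$ with no parent in $E$ has $\bar I_n\le g\theta_-<I_c$, and hence
$$
U_n\le (g/\nu)\max_iU_{n-e_i}. \tag{10}
$$
The first cell of row $k$ therefore needs a parent in row $k-1$. So $K$ is nondecreasing, and $E$ has the stated form. Closure under addition makes $W$ superadditive, and Fekete's lemma gives $\rho=\sup_{N\ge1}W(N)/N$. Part (a) now follows from Theorem 1(a).

For (b), first let $g_2A(g_2)<I_c$, so that $W(0)=0$. If $W(N)$ is finite, Eq. (10) gives $g_2U_{(N,k)}\le\delta$ once $k-W(N)$ exceeds a constant depending only on $\delta$.

From there on, the cells $(N+1,k)$ that belong to $E$ are bounded by the iterates of $y\mapsto$ [largest root of $h=g_2y+\delta$], started at $A(g)$. For small $\delta$, these iterates approach a value near $A(g_2)$, at which $g_2y+\delta<I_c$. The cells therefore leave $E$ after a bounded number of steps. Thus $W(N+1)-W(N)$ is bounded.

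If instead $g_2A(g_2)>I_c$, choose $u\in[A_0,A(g_2))$ with $g_2u>I_c$. Then $\Psi(g_2u)\ge u$. Since $U_{(N,0)}\uparrow A(g_1)\ge A(g_2)$, we get $W(N)=\infty$ for large $N$.

For (c), write $c,y_*,B$ for their values at $g_1$. Let $P(\Delta)$ be the number of steps that the map $X\mapsto\Psi(g_1X+B+\Delta)$ needs to pass $\theta_-$ from $0$. By (9), $U_{(N,0)}$ converges geometrically, so
$$
P(\Delta)-1\le K(1)\le P(\Delta-\Delta^2)+O(|\log\Delta|).
$$
Below $\theta_-$, the iterates $\xi_p=X_p-y_*$ satisfy exactly
$$
g_1(\xi_p-\xi_{p-1})=f(\xi_p),\qquad f(\xi)=\Delta+\xi^2(3c-\xi).
$$
This is the saddle-node passage of Pomeau and Manneville [15]. For small fixed $\beta$, the number of steps with $|\xi|>\beta$ stays bounded. For $|\xi|\le\beta$ we have $f'=O(\beta)$, so each step contributes $1+O(\beta)$ to $g_1\int d\xi/f$. Letting $\Delta\to0$ and then $\beta\to0$ gives (8).

Later rows ignite faster. For $k\ge1$, rows $k-1$ and $k$ are both excited from $K(k)$ on. Within a bounded number of steps, the amplitude of row $k-1$ exceeds any fixed value below $A(g_1)$. After a further bounded number, that of row $k$ exceeds any fixed value below $b+2c$, the largest root of $h(y)=g_1y+B$.

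Now $b+2c>A(g_1)$ and $g_2\ge B/A(g_1)$. Row $k+1$ thus receives a lateral input that exceeds $B$ by a margin independent of $k$ and $\Delta$. Hence $K(k+1)-K(k)\le K_0$ uniformly, and $\rho\ge1/K_0$. ∎

Passing to $\varepsilon>0$ requires control of the recovery variable, which can block a spike or cause a rebound spike. The rectangle $|y_n|\le M$, $|z_n|\le\alpha M$ is invariant under (4), so
$$
|\dot z_n|\le2\alpha M\varepsilon. \tag{11}
$$
We need one estimate ahead of the wave and one behind it.

**Lemma 1.** *There are $\kappa<1$ and $C$ such that the following holds for small $\varepsilon$. If $n\ne0$ and all its ancestors within distance $R$ satisfy $y\le\theta_-$ on $[0,\sigma]$, then $|y_n|,|z_n|\le C\kappa^R$ on $[0,\sigma]$.*

*Proof.* Take a cell with $y\le\theta_-$ on $[0,\sigma]$. Let $Y^\pm$, $Z^\pm$, $I^\pm$ be the maxima of the positive and negative parts of $y$, $z$, $I$ on this interval.

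Set $V=z+\varepsilon(\alpha/\nu)\max(y,0)$. Almost everywhere, $\dot V\le\varepsilon[-z+(\alpha/\nu)(I-z)]$ if $y>0$, and $\dot V\le-\varepsilon z$ otherwise. So $V$ cannot increase while $z>I^+$, and $Z^+\le I^++O(\varepsilon)Y^+$. The function $z+\varepsilon(\alpha/\mu)\min(y,0)$ likewise gives $Z^-\le I^-+O(\varepsilon)Y^-$.

Evaluating (4) at the extrema of $y$ gives
$$
\nu Y^+\le I^++Z^-,\qquad \mu Y^-\le I^-+Z^+. \tag{12}
$$
The second inequality holds for every cell, without the restriction $y\le\theta_-$.

By (9), the oscillation $\Omega=Y^++Y^-$ is at most a fixed $\kappa<1$ times the largest oscillation of a parent. Iterate, using $\Omega\le2M$ and $|z|\le\alpha\Omega$. For cell $n$ itself, the resulting bound holds as long as $y_n\le\theta_-$, and hence throughout $[0,\sigma]$ if $R$ is large. Small $R$ are covered by enlarging $C$. ∎

Behind the wave, put $r_n=y_n+\dot y_n/\varepsilon-\Lambda$ and $u_n=I_n-z_n$. Missing parents have $r=-\Lambda$. Differentiating (4) gives the exact equations
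$$
\begin{aligned}
\dot r_n&=-h'(y_n)\,r_n+\sum_ig_ir_{n-e_i}-H(y_n),\\
\dot u_n&=\varepsilon\Big(g\Lambda+\sum_ig_ir_{n-e_i}-\alpha y_n-u_n\Big).
\end{aligned} \tag{13}
$$
Call a cell *settled* if $y\le A(g)$, $r\le0$ and $\chi:=u-h(\max(y,\theta_-))\le0$.

**Lemma 2.** *Let $\varepsilon$ be small. If a cell is settled at $\tau_0$ and its parents are settled for $\tau\ge\tau_0$, then it stays settled and starts no further spike.*

*Proof.* For $y\ge\theta_-$ we have $\chi=\dot y$. A settled cell therefore cannot increase in that range. This preserves $y\le A(g)$ and excludes spikes. Two boundaries remain to be checked.

If $r=0$, then $\dot y=\varepsilon(\Lambda-y)$, and $\chi\le0$ excludes $y\in[\theta_-,\Lambda)$. Thus $\dot r\le-H(y)<0$ by (H3).

If $\chi=0$, then $\dot\chi=\dot u\le\varepsilon(g\Lambda-\alpha y-u)$. For $y\ge\theta_-$ this is at most $-\varepsilon H(\theta_-)<0$, because $\alpha y+h(y)$ is increasing. For $y<\theta_-$ we have $I_c-h(y)=\dot y\le\varepsilon(\Lambda+M)$. Hence $\theta_--y=O(\sqrt\varepsilon)$, and $\dot\chi\le-\varepsilon[H(\theta_-)-O(\sqrt\varepsilon)]<0$. ∎

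*Proof of the Proposition.* An isolated cell ($I=0$) has a unique equilibrium, which is linearly stable. A periodic orbit in the invariant rectangle would surround it, and would be settled at its minimum of $y$. By Lemma 2 it would lie in $y\le\theta_-$, where the divergence $-h'-\varepsilon$ is negative. This is impossible. By the Poincaré–Bendixson theorem, rest attracts the rectangle.

If the input of a cell tends to zero, its $\omega$-limit set consists of orbits of the isolated cell [16]. That set contains the stable rest state, so the cell converges to rest. By induction, every cell of (4) does so.

The instants $n\cdot T\le\bar tL$ form a finite list, with gaps proportional to $L$. Suppose that (5) and its analogue for $z$ hold up to $n\cdot T$. Until the next instant, the delayed input in (2) equals $I_n(t-n\cdot T)+o(1)$, because all other terms have either decayed or not yet begun. The state at $n\cdot T$ is within $o(1)$ of the initial state of cell $n$. Continuous dependence on bounded intervals, followed by the stability of rest, extends the estimate to the next instant. ∎

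From now on, $\tau_\varepsilon=\varepsilon^{-1/2}$.

*Proof of Theorem 1(b).* For $\varepsilon=0$, a cell that starts at zero with a nonnegative, nondecreasing input is itself nondecreasing. It converges to $\Psi$ of the limiting input. By induction, $y_n\uparrow U_n$. The same is true for any seed $y_0(0)\in(a_0,A_0]$.

Since $\bar I_n\ne I_c$, all $h'(U_n)$ are positive. The limit is therefore an exponentially stable equilibrium of the triangular system on $Q$. By (11), the solution with small $\varepsilon$ stays within $o(1)$ of the monotone one on $[0,\tau_\varepsilon]$. It has the stated spikes on this interval.

After a fixed time, $h'(y_n)\ge\gamma>0$ and $H(y_n)\ge H_0>0$ on this interval. Equation (13) and the triangular structure then give $r_n\le C\varepsilon^{-1}e^{-\gamma\tau/2}$. On $[\tau_\varepsilon-1,\tau_\varepsilon]$ this bound is $o(1)$, so $\dot r_n\le-H_0/2$ whenever $r_n\ge0$. Hence $r_n(\tau_\varepsilon)\le0$.

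The condition $\chi_n\le0$ follows. In $E$ we have $\Lambda<y_n<A(g)$, so $\dot y_n<0$. Outside $E$ we have $u_n\le h(y_n)+O(\varepsilon)<I_c$. All cells are thus settled at $\tau_\varepsilon$, and Lemma 2 completes the proof. ∎

For Theorem 3, errors of order $\varepsilon$ must not accumulate over the round trips. The proofs use the fact that cells near the leading edge left rest only recently.

*Proof of Theorem 3(a).* Write $n=(N,k)$ with $k\in\mathbb N^{d-1}$. Choose constants as follows:

- $\theta_1\in(\theta_-,\theta_+)$ with $h(\theta_1)<g_1\theta_1<I_c$. A value slightly below $\min(\theta_+,I_c/g_1)$ will do.
- $A_*\in(\max(\Lambda,\theta_+),A_0)$ with $g_1A_*>I_c$ and $h'(A_*)>g$.
- $A^*\in(A(g_1),A(g))$ and $\bar y\in(0,y_*(g_1))$ with $h(\bar y)>g_1\bar y+g_2A^*$.

The last inequality can be met when $g_2<\Gamma(g_1)$. Otherwise we omit $\bar y$ and consider only $k=0$.

Let $t_N$ be the first time at which $y_{(N,0)}\ge\theta_1$, with $t_N=0$ for $N\le0$. We prove the following by induction on $N$ and then on $|k|$, for constants $q_0<q$ independent of $\varepsilon$:

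1. $0\le t_N-t_{N-1}\le q$, and $y_{(N,0)}\le\theta_-$ on $[0,t_{N-1}]$ if $N\ge1$.
2. $y_{(N,0)}\ge\theta_1$ on $[t_N,t_N+2\tau_\varepsilon]$, and $y_{(N,0)}\ge A_*$ on $[t_N+q_0,t_N+\tau_\varepsilon]$.
3. Up to time $t_N+\tau_\varepsilon$, we have $y_{(N,0)}\le A^*$, and $y_{(N,k)}\le\bar y$ for $k\ne0$.
4. Cell $(N,k)$ is settled from $t_N+\tau_\varepsilon$ on.

These statements imply the theorem. In particular, they keep the off-axis cells at $y\le\theta_-$ for all time.

By the induction hypothesis, Lemma 1 applies to $(N,k)$ up to time $t_{N-R-1}$, unless that time is zero, when $z=0$ anyway. With (11),
$$
|z_{(N,k)}|\le C\kappa^R+2\alpha M\varepsilon(Rq+3\tau_\varepsilon)\le\delta\quad\text{on }[0,t_{N-1}+3\tau_\varepsilon]. \tag{14}
$$
Here $\delta$ is less than half of each strict margin used below. We choose $R$ after $\delta$, and $\varepsilon$ after $R$.

For $N=0$, statement 2 follows from $h(A_*)<0$. Let $N\ge1$. Before $t_{N-1}$, the input of the axis cell is at most $g_1\theta_1<I_c-\delta$, so the cell cannot pass $\theta_-$.

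During $[t_{N-1},t_{N-1}+2\tau_\varepsilon]$ its input is at least $g_1\theta_1$. Thus, for $\theta_1\le y\le A_*$,
$$
\dot y\ge g_1\theta_1-\max(h(\theta_1),0)-\delta>0 .
$$
The cell crosses this range within a time $q_0$, and cannot re-enter it from above during that interval. While its parent is above $A_*$, we also have $\dot y\ge g_1A_*-I_c-\delta>0$ for all $y\le A_*$. This gives $q$.

Finally, at $y=\theta_+$ we have $\dot y\ge-h(\theta_+)-gM-\delta>0$ by (H2), whatever the parent does. The cell therefore stays above $\theta_+$ as long as (14) holds. This proves statements 1 and 2.

For statement 3, a parent with first index $N-1$ obeys its bound until $t_{N-1}+\tau_\varepsilon$. It is then settled, so $\dot y\le\varepsilon(\Lambda+M)$, and it gains only $O(\varepsilon q)$ by time $t_N+\tau_\varepsilon$. The bounds are therefore preserved by (14) and the strict inequalities
$$
h(A^*)>g_1A^*,\qquad h(\bar y)>g_1\bar y+g_2A^*,\qquad h(\bar y)>g\bar y,
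$$
used for $|k|=0$, $|k|=1$ and $|k|\ge2$ respectively.

For statement 4, consider the interval $[t_N+q_0,t_N+\tau_\varepsilon]$. There $H(y)\ge H_0$ and $h'(y)\ge g_1+2\gamma$, with fixed $H_0,\gamma>0$. By Lemma 1, also $h'(y)\ge g+\gamma$ when $|k|$ exceeds a fixed $R_1$. With $\Theta=\max(1,g/\gamma)$, we carry along in the induction the bound
$$
r_{(N,k)}\le C_1\varepsilon^{-1}\,\Theta^{\min(|k|,R_1)}e^{-\gamma(\tau-t_N)},\qquad \tau\ge t_N. \tag{15}
$$
It holds on $[t_N,t_N+q_0]$ for a suitable $C_1$, since $\dot y$ is bounded. It persists until $t_N+\tau_\varepsilon$, because $t_{N-1}\le t_N$ and its right side is a supersolution of the first equation in (13).

As in the proof of Theorem 1(b), the forcing $-H_0$ makes $r\le0$ during the last unit of time, and $\chi\le0$ follows. Lemma 2 then gives statement 4, and with it (15) for all later times. ∎

*Proof of Theorem 3(b).* Define the level of a cell by $\ell(n)=n_j-\lambda n'$. Replacing $m$ by a multiple, we may assume $\ell(m)\ge1$. Since $g_j\le g/2$, (H1) provides $a\in(a_0,\theta_+)$ and $\delta>0$ with
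$$
g_ja+(g-g_j)\theta_-+\delta<I_c. \tag{16}
$$

On $Q=\{0\le p\le m\}$, consider the cooperative system
$$
\dot\psi_p=-h(\psi_p)-\delta+\sum_ig_i\psi_{p-e_i}.
$$
Take $\psi_0(0)=a$, and set all other initial and boundary values to $-\delta$. For $\delta=0$ the solution increases to $U$. After decreasing $\delta$, there is therefore a time $C_0$ at which $\psi_0$ and $\psi_m$ both exceed $\theta_+$.

Restrict (4) to the finite set $\mathcal T=\{n:\ n'\le N,\ n_j\le\lambda N+m_j\}$, which contains the ancestors of its cells. For integer $s\geq 0$, let $\sigma_s$ be the first time at which a cell of level at least $s$ has $y\ge a$, and let $n^s$ be such a cell. Put $\sigma_s=0$ for $s\le0$.

We claim that, as long as $n^{s-1}+m\in\mathcal T$,
$$
\sigma_s\le\sigma_{s-1}+C_0,\qquad y_n\le\theta_-\ \text{ on }[0,\sigma_s]\ \text{ if }\ell(n)\ge s+1. \tag{17}
$$
Both statements are trivial for $s=0$. Assume them up to $s$.

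Passing to a parent lowers the level by at most one. Lemma 1 up to time $\sigma_{s-3R}$, followed by (11), thus shows that cells of level at least $s-2R+1$ satisfy
$$
|z|\le\zeta:=C\kappa^R+2\alpha M\varepsilon(3R+1)C_0\quad\text{on }[0,\sigma_s+C_0].
$$
On the same interval, iterate the second inequality in (12). For levels at least $s-R+1$ this gives
$$
y\ge-M(g/\mu)^R-\zeta/(\mu-g).
$$
Choose $R$ large and then $\varepsilon$ small, independently of $s$ and $N$. Then $|z|\le\delta$ and $y\ge-\delta$ at these levels, which include the cells of $(n^s+Q)\cap\mathcal T$ and their parents.

Comparison now gives $y_{n^s+p}(\sigma_s+\tau)\ge\psi_p(\tau)$ for $0\le\tau\le C_0$ and $n^s+p\in\mathcal T$. Hence $n^s$ spikes. If $n^s+m\in\mathcal T$, that cell also spikes, and $\sigma_{s+1}\le\sigma_s+C_0$.

Next take a cell of level at least $s+2$, up to time $\sigma_{s+1}$. Its parent along $e_j$ has $y\le a$. Its other parents have higher levels, so they satisfy $y\le\theta_-$ by induction on $|n|$. By (16), the cell cannot pass $\theta_-$. This proves (17) for $s+1$.

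Levels are bounded on $\mathcal T$, so eventually $n^s+m\notin\mathcal T$. Then either $n^s_j>\lambda N$, or $(n^s)'>N-m'$. Since $\ell(n^s)\ge0$, in both cases the spiking cell $n^s$ has $n^s_j\ge\lambda N-\lambda m'$. ∎

We close by evaluating (3) at the values of $J$, $\alpha$ and $g$ used in [13]. For two loops, the segment appears at $g_2/g\simeq0.076$. Its cone is strictly narrower than the causal quadrant up to $g_2/g\simeq0.152$. For three loops, Eq. (7) gives:

| $(g_1,g_2,g_3)$ | $D$ |
|---|---|
| $(0.18,\ 0.01,\ 0.01)$ | 1 |
| $(0.10,\ 0.09,\ 0.01)$ | 2 |
| $(0.10,\ 0.082,\ 0.018)$ | 3 |

In the last case $\Gamma(S_2)\simeq0.0154<g_3<\Gamma(S_1)\simeq0.0215$. An excited line cannot open the third direction, but an excited sheet can.

These thresholds are lost in the expansion of [13], which replaces the coupling by
$$
gu+\sum_i g_i\big(-\partial_{\xi_i}u+\tfrac12\partial_{\xi_i}^2u\big).
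$$
The substitution $\xi_i\mapsto(\xi_i-g_i\tau)/\sqrt{g_i}$ removes the individual gains. Up to a change of coordinates, that equation has the same solutions for every division of $g$ into positive parts.

Our results have two limitations. First, they require small $\varepsilon$, and we have not estimated how small. The simulations of [13] use $\varepsilon=0.05$ and still show a one-dimensional structure at $g_2/g=0.1$, so the limiting numbers are not quantitative at that value. Second, the upper bound on the cone, and confinement when $2\le D<d$, are established for (4) only on arbitrary finite boxes. Confinement to a line and linear spreading hold uniformly in the number of round trips.

In summary, a single spike in the slow-recovery model (1) generates a wave whose dimension is given by Eq. (7). For two delays, the transition from localized structures to wave segments occurs at $g_2=\Gamma(g_1)$. The growth rate of the bursts jumps at this point, while their onset is delayed according to Eq. (8). Both predictions could be tested by counting spikes per burst in a laser with sufficiently slow recovery, and a third loop would test the cascade.

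---

[1] J. P. Keener, SIAM J. Appl. Math. **47**, 556 (1987).

[2] T. Erneux and G. Nicolis, Physica D **67**, 237 (1993).

[3] J. W. Cahn, J. Mallet-Paret, and E. S. Van Vleck, SIAM J. Appl. Math. **59**, 455 (1998).

[4] A. Carpio and L. L. Bonilla, SIAM J. Appl. Math. **63**, 619 (2003); A. Carpio and I. Peral, *Pinning and propagation in spatially discrete bistable systems*, preprint, Universidad Complutense de Madrid.

[5] H. J. Hupkes and B. Sandstede, SIAM J. Appl. Dyn. Syst. **9**, 827 (2010).

[6] A. Hoffman, H. J. Hupkes, and E. S. Van Vleck, arXiv:1310.4978, Proposition 4.1.

[7] S. Yanchuk and G. Giacomelli, J. Phys. A **50**, 103001 (2017).

[8] S. Yanchuk, S. Ruschel, J. Sieber, and M. Wolfrum, Phys. Rev. Lett. **123**, 053901 (2019).

[9] S. Yanchuk and G. Giacomelli, Phys. Rev. Lett. **112**, 174103 (2014).

[10] D. Brunner *et al.*, Chaos **28**, 103106 (2018).

[11] V. V. Semenov, arXiv:2512.10733.

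[12] G. Giacomelli and A. Politi, arXiv:2606.12652.

[13] F. Marino and G. Giacomelli, *Excitable wave patterns in temporal systems with two long delays*, arXiv:1901.04383.

[14] F. Marino and G. Giacomelli, arXiv:1810.09348.

[15] Y. Pomeau and P. Manneville, Commun. Math. Phys. **74**, 189 (1980).

[16] L. Markus, in *Contributions to the Theory of Nonlinear Oscillations III* (Princeton University Press, 1956), p. 17.
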